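\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[capitalise]{cleveref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{\rightharpoonup}
\newcommand{\hj}[1]{\mathcal{O}^{#1}}
\newcommand{\cat}{{}^\frown}
\newcommand{\req}[1]{\mathsf{#1}}
\DeclareMathOperator{\sect}{sc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\hyp}{HYP}
\DeclareMathOperator{\foe}{FOE}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The first-order effects of total functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

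\maketitle

\centerline{\textsc{abstract}}

\begin{footnotesize}
When a higher-order functional is made computable on a partial combinatory algebra, certain first-order functions must become computable with it. For a total functional on the natural numbers, the total functions forced in this way form its 1-section. Sacks characterized the 1-sections of normal functionals. We characterize the 1-sections of all total functionals of finite type (\cref{thm:main}). They are the countable Turing ideals that are generated by sets r.e.\@ in one of their members, or consist of the reals of an abstract 1-section in the sense of Sacks, or are closed under the hyperjump. Each of them is already the 1-section of a third-order functional, so for 1-sections the plus-two theorem holds without any normality assumption. The plus-one theorem does not: it fails even for functionals that compute ${}^2E$.
\end{footnotesize}

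\section{Introduction}

An oracle for a partial function can be adjoined to any partial combinatory algebra (PCA), as van Oosten showed in \cite{vO}. Faber and van Oosten \cite{FvO} did the same for second-order functionals, and Zoethout \cite{Z} for third-order ones. Zoethout calls the set of first-order functions that must become computable together with a functional $\Phi$ the \emph{first-order effect} of $\Phi$. He proves that the effect of a third-order functional is also the effect of a single partial oracle. This raises two questions. Which effects occur? And do functionals of higher order have effects that third-order functionals lack?

If partial functionals are allowed, then every oracle occurs, for trivial reasons. The questions become substantial for the total functionals of Kleene's theory \cite{Kl}. We answer both of them for the total functions in the effect. These functions form the \emph{1-section} of $\Phi$, so the first question is the classical problem of characterizing the 1-sections of objects of finite type.

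That problem has been studied from two ends. A functional is \emph{normal} if it computes the existential quantifier of its own type. Sacks \cite{Sa74} characterized the 1-sections of normal functionals in terms of admissible sets. His \emph{plus-one theorem} says that all of them occur at type 2. Harrington's \emph{plus-two theorem} \cite{Ha} says that the semicomputable subsets of $\N$ relative to a normal functional of type at least 3 are those of a normal functional of type 3. Both results depend on stage comparison and selection, which normality provides. At the other end, Grilliot \cite{Gr}, Wainer \cite{Wa}, Bergstra \cite{Be}, and Normann and Wainer \cite{NW} analysed non-normal functionals of type 2 and continuous functionals of higher type. Their 1-sections are generated by relatively r.e.\@ degrees. Much less is known between these ends. Normann \cite{No} describes the non-normal functionals of type 3 that are not computable in a functional of type 2 as mainly unexplored.

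Our main result, \cref{thm:main}, covers all total functionals. A countable Turing ideal is the 1-section of such a functional if and only if
\begin{itemize}
\item[(a)] it is generated by sets that are r.e.\@ in one of its members, or
\item[(b)] it is one of the ideals found by Sacks, or
\item[(c)] it is closed under the hyperjump.
\end{itemize}
Moreover, the functional can always be taken to have type 3. There is no definability condition in (a), and no admissibility condition in (c). It follows that type 3 cannot be lowered to type 2, even for functionals that compute ${}^2E$.

The main obstacle is that a total functional answers every question, so it cannot protect information by being undefined, as a partial oracle does. What it can use is Kleene's requirement that its \emph{input} be total. We will make the input's behaviour at noncomputable points decide whether a program converges, while keeping it irrelevant to the values that the program obtains. In case (c) this has to be done in the presence of ${}^2E$, and in a way that leaves no room for a selection argument.

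The paper is organized as follows. \cref{sec:comp} fixes a format for computations and relates first-order effects to 1-sections. The next two sections show that every 1-section is of one of the three kinds. \cref{sec:cont} treats functionals that do not compute ${}^2E$, by an argument that is essentially known. \cref{sec:disc} proves the plus-one theorem for all functionals that compute ${}^2E$ and whose 1-section is not closed under the hyperjump. \cref{sec:re,sec:hj} construct the third-order functionals for (a) and (c). \cref{sec:main} assembles the classification and draws its consequences.

\section{Computations and first-order effects}\label{sec:comp}

Put $S_0=\N$ and $S_{j+1}=\N^{S_j}$. A \emph{functional} of type, or order, $j\geq1$ is an element of $S_j$. So from now on all functionals are total. Functionals of type 1 are called \emph{reals}, and subsets of $\N$ are identified with their characteristic functions. A \emph{Turing ideal} is a non-empty set of reals that is closed under joins and closed downwards under $\leq_T$.

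Computability relative to a functional is meant in the sense of Kleene's schemes S1--S9. We use the recursion theorem and the substitution of total computable objects for arguments without comment; see \cite[Chapter 5]{LN}.

\begin{definition}
The \emph{1-section} $\sect(\Phi)$ of a functional $\Phi$ is the set of reals that are computable in $\Phi$. We write $E$ for the functional ${}^2E$, given by $E(\alpha)=1$ if $\alpha(n)\neq0$ for some $n$, and $E(\alpha)=0$ otherwise. A functional of type 2 is \emph{normal} if it computes $E$.
\end{definition}

Every 1-section is a countable Turing ideal. In order to analyse computations, we absorb the numerical arguments into the index, along with the types of the other arguments and pointers that record how these have been rearranged. A \emph{configuration} is then a pair $c=(e,\vec x)$ of an index and a matching list of functionals. The nine schemes reduce to four \emph{instructions}, one of which is assigned to $c$ primitive recursively in $e$.
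\begin{itemize}
\item[(R)] Return a given number $n$.
\item[(Q)] Return $x_i(n)$, where $x_i$ has type 1.
\item[(S)] Evaluate a configuration $c'$, with result $n$, and then return the value of a configuration $c_n$. Both have the list $\vec x$.
\item[(A)] Return $x_i(\lambda y.\val(c_y))$, where $x_i$ has type $j+2$ and $y$ ranges over $S_j$. If $j=0$, then $y$ is stored in the index of $c_y$. Otherwise it is appended to the list $\vec x$.
\end{itemize}
The new indices are primitive recursive in $e$ and the numbers involved. The value $\val(c)$ is the least partial function obeying these clauses, where (A) requires $\val(c_y)$ to be defined for \emph{every} $y$. If $\val(c)$ is defined, we say that $c$ \emph{converges}. The configurations evaluated in its instruction are then its immediate subcomputations, and this relation is well-founded.

We write $[e,n]$ for the configuration that computes Kleene's $\{e\}(n,\Phi)$, and call $e$ a \emph{program}. An algorithm that takes a configuration as input is, strictly speaking, a primitive recursive family of indices, one for each list of types.

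We write $Z'$ for the Turing jump of a real $Z$, $\hj Z$ for its hyperjump, and $\hyp(Z)$ for the set of reals hyperarithmetical in $Z$. We need the following standard facts; see \cite{Kl} and \cite[Chapters II--IV]{Sa90}.
\begin{itemize}
\item[(H1)] The reals computable in $E$ and $Z$ are those in $\hyp(Z)$. A partial function on $\N$ that is computable in $E$ and $Z$ has a graph that is $\Pi^1_1$ in $Z$, hence recursive in $\hj Z$. The relation $Y\in\hyp(Z)$ is $\Pi^1_1$.
\item[(H2)] (Kleene) A non-empty set of reals that is $\Sigma^1_1$ in $Z$ has a member recursive in $\hj Z$.
\item[(H3)] (Harrison \cite{Hn}, Spector) For every real $X$ there is an $X$-recursive linear order on $\N$ whose largest well-ordered initial segment $W$ satisfies $\hj X\in\hyp(X\oplus W)$.
\item[(H4)] (Sacks) If $Y\notin\hyp(X)$, then $Y\notin\hyp(X\oplus g)$ for almost every $g\in2^\N$.
\end{itemize}

An \emph{abstract 1-section} is a countable admissible set that satisfies $\Delta_0$ dependent choice and in which every set is countable.

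\begin{theorem}[Sacks \cite{Sa74}]\label{thm:sacks}
A set of reals is the 1-section of a normal functional of type 2 if and only if it is the set of reals of an abstract 1-section.
\end{theorem}

Let us now connect 1-sections with PCAs, using the terminology of \cite{Z}. Let $g\colon\mathcal K_1\pf B$ be a partial applicative morphism from Kleene's first model to a relative PCA with filter $B^\#$. The \emph{representers} of $n\in\N$ are the elements of $g(n)$. An element $b$ represents $x\in S_{j+1}$ if $bb'$ is defined and lies in $g(x(y))$ whenever $b'$ represents $y\in S_j$. For a partial function on $\N$ we only require this on its domain. An object is \emph{effectively representable} if it has a representer in $B^\#$. Up to type 3, these are the notions of \cite{Z} specialized to total functionals.

\begin{definition}
The \emph{first-order effect} $\foe(\Phi)$ is the set of partial functions on $\N$ that are effectively representable with respect to every decidable $g\colon\mathcal K_1\pf B$ for which $\Phi$ is effectively representable.
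\end{definition}

For type 2, the next statement goes back to \cite{FvO}. It serves only to translate our results into the language of PCAs.

\begin{proposition}\label{prop:foe}
A partial function belongs to $\foe(\Phi)$ if and only if it has an extension that is computable in $\Phi$. In particular, the total members of $\foe(\Phi)$ form $\sect(\Phi)$.
\end{proposition}
\begin{proof}
Let $g$ be decidable. A tracker of $g$ lets $B$ perform recursive operations on indices, and a decider lets it branch on the results. So the guarded fixpoint operator yields an element of $B^\#$ which, given a representer of $e$ and a coded list of representers of $\vec x$, obeys the instruction of $c=(e,\vec x)$. In case (A), it applies the representer of $x_i$ to the abstraction that sends a representer of $y$ to the recursive call for $c_y$. By induction on convergent $c$, the result lies in $g(\val(c))$. Indeed, in case (A) the induction hypothesis says that this abstraction represents $\lambda y.\val(c_y)$. This proves the `if' part.

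For the converse, we exhibit one suitable $g$. Let $B$ be the discretely ordered set of pairs $(m,\vec x)$, with $m\in\N$ and $\vec x$ a list of functionals. Let $B^\#$ consist of the pairs in which every entry of $\vec x$ is $\Phi$. To compute $(m,\vec x)\cdot(m',\vec x\,')$, apply the $m$-th partial recursive function to $m'$ and the two lists of types, obtaining an index $e$. Evaluate $(e,\vec x\vec x\,')$, and read its value as a number $m''$ together with a list of positions. The result is $m''$ paired with the entries of $\vec x\vec x\,'$ at these positions.

The set $B^\#$ is closed under application. It contains a combinator $\mathsf k$, which only has to store its first argument and hand it back. It also contains a combinator $\mathsf s$, because the three applications in $ac(bc)$ can be run in succession on the concatenated lists of $a$, $b$ and $c$. So $B$ is a PCA, and $g(n)=\{(n,\emptyset)\}$ is a decidable applicative morphism.

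We assign to each $x\in S_j$ a representer $\hat x$, of the form $(r_j,x)$ when $j\geq1$. Put $\hat n=(n,\emptyset)$, and choose $r_1$ such that $(r_1,x)\cdot\hat n=\widehat{x(n)}$. Choose $r_{j+2}$ such that $(r_{j+2},x)\cdot b=\widehat{x(F)}$, where $F(y)$ is the first component of $b\cdot\hat y$. If $b$ represents a functional of type $j+1$, then by induction this functional is $F$, so $\hat x$ represents $x$. Hence $\Phi$ is effectively representable. Finally, a function with a representer in $B^\#$ visibly has an extension computable in $\Phi$.
\end{proof}

\section{Functionals that do not compute $E$}\label{sec:cont}

In this section we approximate computations by finite ones. The method is Grilliot's \cite{Gr}, and the conclusion is familiar for functionals of type 2 and for continuous functionals \cite{Wa,Be,NW}. We include a proof because we work in the full type structure, where bound variables also range over discontinuous objects.

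\begin{definition}
A Turing ideal $I$ is \emph{r.e.-generated} over $h\in I$ if every member of $I$ is recursive in $h\oplus U$ for some set $U\in I$ that is r.e.\@ in $h$.
\end{definition}

For $s\in\N$, define maps $r_s\colon S_j\to S_j$ by $r_s(n)=\min(n,s)$ and $r_s(x)=r_s\circ x\circ r_s$. These maps are idempotent and have finite image. Each member of the image is computable from a finite table.

For $s\in\N\cup\{\infty\}$ and $d\in\N$, we define an approximate value $v^d_s(c)$. It is $0$ if $d\geq s$. Otherwise it is given according to the instruction of $c$:
\begin{itemize}
\item[(R)] $n$;
\item[(Q)] $\min(s,x_i(\min(n,s)))$;
\item[(S)] $v^{d+1}_s(c_n)$, where $n=v^{d+1}_s(c')$;
\item[(A)] $\min\big(s,x_i(\lambda y.\min(s,v^{d+1}_s(c_{y^*})))\big)$, where $y^*=\min(y,s)$ if $y$ is a number and $y^*=y$ otherwise.
\end{itemize}
We write $v_s$ for $v^0_s$. For $\beta\in2^\N$, let $|\beta|$ be the least $n$ with $\beta(n)=1$, or $\infty$ if there is none.

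\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[\textup{(i)}] For finite $s$, the number $v^d_s(e,\vec x)$ is defined and can be computed from $s$, $d$, $e$ and the tables of the $r_s(x_i)$.
\item[\textup{(ii)}] If $c$ converges, then $v_\infty(c)=\val(c)$.
\item[\textup{(iii)}] There is an algorithm that computes $v_{|\beta|}(c)$ from $\beta$ and $c$ whenever $|\beta|$ is finite or $c$ converges.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by downward induction on $d$. In case (A), the induction hypothesis shows that the functional $F$ given to $x_i$ satisfies $F=r_s(F)$, and that its table can be computed. The result is then the entry for $F$ in the table of $r_s(x_i)$. Part (ii) holds because the clauses for $s=\infty$ are the original ones.

For (iii), observe that $\min(n,|\beta|)$ and the truth of $d\geq|\beta|$ are computable from $\beta$. So the recursion theorem turns the clauses into an algorithm. It converges by downward induction on $d$ if $|\beta|$ is finite, and by induction on the computation of $c$ otherwise.
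\end{proof}

\begin{proposition}\label{prop:cont}
If $\Phi$ does not compute $E$, then $\sect(\Phi)$ is r.e.-generated over one of its members.
\end{proposition}
\begin{proof}
Let $h(s)$ be the table of $r_s(\Phi)$. Then $h\in\sect(\Phi)$, and $v_s([e,n])$ is recursive in $h$ as a function of $s,e,n\in\N$.

Suppose that $c=[e,n]$ converges, but $v_s(c)\neq\val(c)$ for infinitely many $s$. Given a real $\alpha$, we can compute from $h$ and $\alpha$ a sequence $\beta$ such that $|\beta|$ is the least $s$ for which $v_s(c)\neq\val(c)$ and $\alpha$ has a nonzero value below $s$. Then $E(\alpha)=1$ if and only if $v_{|\beta|}(c)\neq\val(c)$. By \cref{lem:finite}, this computes $E$ from $\Phi$, contrary to assumption. So $\val(c)=\lim_s v_s(c)$.

Now let the program $e$ compute a real $f$, and put
\[
U=\{(n,s)\mid v_t([e,n])\neq v_s([e,n])\mbox{ for some finite }t>s\}.
\]
This set is r.e.\@ in $h$, and $f\leq_T h\oplus U$. Given $(n,s)$, compute a $\beta$ such that $|\beta|$ is the least witness $t$, or $\infty$ if there is none. Then $(n,s)\in U$ if and only if $v_{|\beta|}([e,n])\neq v_s([e,n])$. Hence $U\in\sect(\Phi)$.
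\end{proof}

\section{Functionals that miss a hyperjump}\label{sec:disc}

Now suppose that $\Phi$ computes $E$, and that $I=\sect(\Phi)$ contains a real $X$ with $\hj X\notin I$. We will show that $I$ is the 1-section of a normal functional of type 2. Since no selection theorem is available for $\Phi$, we repeat the idea of the previous section with a longer clock. Let $\prec$ and $W$ be as in (H3). By (H1), the ideal $I$ is closed under hyperarithmetical reducibility, so $W\notin I$. In particular, $\N\setminus W$ is a non-empty final segment without a least element.

We define approximate values $w_a(c)$ for $a\in\N$. The auxiliary value $w_{\prec a}(c)$ is defined when $w_b(c)$ is defined for all $b\prec a$. It is $n$ if $w_b(c)=n$ on a non-empty final segment of $\{b\mid b\prec a\}$, and it is $0$ if there is no such $n$. For the instructions (R) and (Q), we let $w_a(c)=\val(c)$. For the other two we put
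\begin{itemize}
\item[(S)] $w_a(c)=w_{\prec a}(c_n)$, where $n=w_{\prec a}(c')$;
\item[(A)] $w_a(c)=x_i(\lambda y.w_{\prec a}(c_y))$.
\end{itemize}
Since $\Phi$ computes $E$ and $X$, the recursion theorem makes this an algorithm relative to $\Phi$.

\begin{lemma}\label{lem:long}
If $a\in W$, then $w_a(c)$ is defined for every $c$. If $a\notin W$ and $c$ converges, then $w_a(c)=\val(c)$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $a$. We prove the second by induction on the computation of $c$, for all $a\notin W$ at once. Let $d$ be an immediate subcomputation of $c$. By the first claim and the induction hypothesis, $w_b(d)$ is defined for all $b$, and equals $\val(d)$ for $b\notin W$. There are points $b\prec a$ outside $W$, so $w_{\prec a}(d)=\val(d)$. Hence $w_a(c)=\val(c)$.
\end{proof}

For $a\in W$, define a real $A_a$ by $A_a(\langle e,n\rangle)=w_a([e,n])$. It is computable in $\Phi$, uniformly in $a\in W$.

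\begin{lemma}\label{lem:bound}
There is an algorithm relative to $\Phi$ which, given a program that computes a real $Y$ from $\Phi$, returns a point $b\in W$ such that $Y\leq_T A_b$.
\end{lemma}
\begin{proof}
Let $e$ be the program. By \cref{lem:long}, the function $(a,n)\mapsto w_a([e,n])$ is total. So the set
\[
U=\{b\mid w_a([e,n])=Y(n)\mbox{ for all }a\succeq b\mbox{ and all }n\}
\]
is computable in $\Phi$, uniformly in $e$. It is a final segment containing $\N\setminus W$. Since $W\notin I$, it also meets $W$. Therefore $U$ has a least element $b$, which lies in $W$ and can be found using $E$. We have $Y(n)=A_b(\langle e,n\rangle)$.
\end{proof}

\begin{proposition}\label{prop:disc}
If $\Phi$ computes $E$ and $\sect(\Phi)$ is not closed under the hyperjump, then $\sect(\Phi)$ is the 1-section of a normal functional of type 2.
\end{proposition}
\begin{proof}
For $a\in W$, let $Y_a=\bigoplus_{b\prec a}A_b'$, with the columns indexed by $b$. Define
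\[
V(a,m,Y)=\begin{cases}A_a'(m)&\mbox{if }a\in W\mbox{ and }Y=Y_a;\\0&\mbox{otherwise},\end{cases}
\]
and let $V^*$ be a functional of type 2 that codes $V$, $E$ and $X$. By recursion along $W$, the functional $V^*$ computes every $A_a'$ with $a\in W$. So $I\subseteq\sect(V^*)$ by \cref{lem:bound}.

Conversely, $\Phi$ can compute $V(a,m,Y)$ from $a$, $m$ and a program for $Y$. First find $b\in W$ with $Y\leq_T A_b$. If $b\prec a$, return $0$. This is correct, since either $a\notin W$, or $Y_a$ computes $A_b'$ and hence differs from $Y$. If $a\preceq b$, then $a\in W$, so we can compute $Y_a$ and $A_a'$, and compare $Y$ with $Y_a$ using $E$.

It follows that $\Phi$ can evaluate $V^*$ on any real for which it has a program. By the recursion theorem, $\Phi$ can therefore simulate every convergent configuration $(e,V^*)$: in case (A), the simulation itself supplies a program for the real $\lambda n.\val(c_n)$. Hence $\sect(V^*)\subseteq I$.
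\end{proof}

\section{Ideals generated by r.e.\@ sets}\label{sec:re}

We turn to the construction of functionals $\Psi$ of type 3. In a computation of a real from $\Psi$, each list consists of $\Psi$ followed by reals, which we call the \emph{parameters}. We treat the first entry as a formal symbol, so that configurations make sense before $\Psi$ has been defined. A configuration with instruction (A) is a \emph{call}.

It is convenient to split an input $x\in S_2$ of $\Psi$ into a \emph{query} $\gamma$ and an \emph{argument} $F$, given by
\[
\gamma(n)=x(0,n,0,0,\ldots)\quad\mbox{and}\quad F(\beta)=x(1\cat\beta).
\]
We will define $\Psi$ by specifying an answer $\Psi(\gamma,F)$. For a call $c$, we write $c[n]$ and $c[\beta]$ for the configurations that compute $\gamma(n)$ and $F(\beta)$.

The goal of this section is the following result.

\begin{proposition}\label{prop:re}
Every Turing ideal $I$ that is r.e.-generated over some $h\in I$ is the 1-section of a functional of type 3.
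\end{proposition}

Each r.e.\@ set will be placed behind gates, which open for an argument that describes where certain reals leave a tree. Gates of this kind occur in \cite{NW}. Here, each tree has a single branch. We decide freely which gates can be opened by deciding which branches $\Psi$ will recognize.

\begin{lemma}\label{lem:trees}
There are uniformly $h$-recursive trees $T_q\subseteq\N^{<\N}$, for $q\in\N$, each with exactly one infinite branch $\alpha_q$, such that no $\alpha_q$ is recursive in $h'$ together with finitely many other $\alpha_r$.
\end{lemma}
\begin{proof}
The relativized Friedberg--Muchnik construction gives sets $C_q$, uniformly r.e.\@ in $h'$, such that $C_q\not\leq_T h'\oplus\bigoplus_{r\neq q}C_r$; see \cite[Chapter VII]{So}. The \emph{timing function} of an enumeration sends $n$ to $s+1$ if $n$ is enumerated at stage $s$, and to $0$ if it is never enumerated. It is the unique solution of a $\Pi^0_1$ condition in the oracle of the enumeration.

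Let $z$ be the timing function of $h'$ relative to $h$, and let $y_q$ be that of $C_q$ relative to $h'$. Put $\alpha_q=z\oplus y_q$. Since $h'$ can be read off from $z$, the singleton $\{\alpha_q\}$ is $\Pi^0_1$ in $h$, uniformly in $q$. Finally, $\alpha_q\equiv_T h'\oplus C_q$.
\end{proof}

We call the numbers $q$ \emph{gates}. Let $(U^q)_q$ be a uniform enumeration of the sets r.e.\@ in $h$ in which each set occurs infinitely often, with increasing finite approximations $U^q_s$. For $\alpha\neq\alpha_q$, let $t_q(\alpha)$ be the length of the shortest initial segment of $\alpha$ outside $T_q$. List the eventually zero reals recursively as $\beta_0,\beta_1,\ldots$; none of them is an $\alpha_q$. We say that $F$ \emph{passes test $i$} of gate $q$ if $F(\beta_i)=t_q(\beta_i)$.

Given a set $D$ of gates, to be chosen below, we define $\Psi(\gamma,F)$ as follows.
\begin{itemize}
\item If $\gamma=(0,n,\ldots)$, the answer is $h(n)$.
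\item If $\gamma=(1,q)\cat\alpha_q$ with $q\in D$, the answer is $1$.
\item If $\gamma=(2,q,m,\ldots)$, the answer is $1$ provided that, for some $s$, we have $m\in U^q_s$ and $F$ passes all tests $i<s$ of gate $q$. Such a call is a call \emph{at gate $q$}.
\item In all other cases the answer is $0$.
\end{itemize}

We compare the true values with a \emph{lazy value} $L(c)$, which does not depend on $D$. It is computed by an ordinary Turing machine with oracles for $h'$ and the parameters of $c$. The machine follows the instructions (R), (Q) and (S) literally. At a call, it evaluates $\gamma(0)$, $\gamma(1)$ and $\gamma(2)$ recursively. If $\gamma(0)=0$, it returns $h(\gamma(1))$, and if $\gamma(0)\notin\{0,2\}$, it returns $0$. If $\gamma=(2,q,m,\ldots)$, it asks $h'$ whether $m\in U^q$. If not, it returns $0$. If so, it finds the least $s$ with $m\in U^q_s$, evaluates $c[\beta_i]$ for $i<s$, and returns $1$ or $0$ according to whether these tests are all passed.

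\begin{lemma}\label{lem:lazy}
Let $R$ be the Turing ideal generated by $h'$ and the $\alpha_q$ with $q\notin D$. Let $c$ be a convergent configuration with parameters in $R$.
\begin{itemize}
\item[\textup{(i)}] We have $L(c)=\val(c)$.
\item[\textup{(ii)}] If $c$ is a call at gate $q$ whose argument passes all tests of $q$, then $q\in D$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (i) by induction on the computation. The only possible discrepancy is at a call with query $\gamma=(1,q)\cat\alpha_q$ and $q\in D$. By the induction hypothesis $\gamma(n)=L(c[n])$ for all $n$, so $\gamma\in R$. But $\alpha_q\notin R$ by \cref{lem:trees}, so this case does not occur.

For (ii), let $F$ be the argument and suppose that $q\notin D$. Then $\alpha_q\in R$, so $F(\alpha_q)=L(c[\alpha_q])$ by (i). This lazy computation reads only finitely many values of $\alpha_q$. Choose $l\geq F(\alpha_q)$ such that the first $l$ values include all of them. Since $T_q$ has only one branch, some $\beta_i$ agrees with $\alpha_q$ on these $l$ values and leaves $T_q$ later. Then
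\[
F(\beta_i)=L(c[\beta_i])=F(\alpha_q)\leq l<t_q(\beta_i),
\]
so $F$ fails test $i$.
\end{proof}

It remains to choose $D$. We make it sparse by a diagonal argument, much as one does for partial oracles \cite[Section 3]{KN}.

\begin{proof}[Proof of \cref{prop:re}]
The configurations \emph{reachable} from a program $e$ are the $[e,n]$ and those obtained from them by the following moves. From an instruction (S) we may pass to $c'$, and to $c_n$ if $L(c')=n$. From a call we may pass to any $c[n]$ and any $c[\beta_i]$. Say that $e$ \emph{opens} $q$ if it reaches a call $c$ with $L(c[0])=2$, $L(c[1])=q$ and $L(c[\beta_i])=t_q(\beta_i)$ for all $i$. These notions do not depend on $D$.

Let $U_0,U_1,\ldots$ list the sets in $I$ that are r.e.\@ in $h$. We accept and reject gates in stages. At stage $e$, if the program $e$ opens a gate that has not yet been accepted, we reject one such gate. Then we accept a gate $q$ with $U^q=U_e$ that has not been rejected. Let $D$ be the set of accepted gates.

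For $q\in D$, define $F_q(\alpha)$ by first making the query $(1,q)\cat\alpha$. If the answer is $1$, return $0$; otherwise return $t_q(\alpha)$. Then $F_q$ is total, computable in $\Psi$, and passes all tests of $q$. So calls at gate $q$ with argument $F_q$ compute $U^q$. As $\Psi$ also computes $h$, we get $I\subseteq\sect(\Psi)$.

Conversely, let $e$ compute a real $f$ from $\Psi$. By \cref{lem:lazy}, all configurations reachable from $e$ converge to their lazy values, and every gate opened by $e$ lies in $D$. So no gate was rejected at stage $e$, which means that $e$ opens only gates accepted before that stage.

We now modify the lazy machine so that it uses $h\oplus U_0\oplus\cdots\oplus U_{e-1}$ instead of $h'$. At a gate $q$ accepted before stage $e$, this oracle decides whether $m\in U^q$. At any other gate, the machine evaluates $c[\beta_0],c[\beta_1],\ldots$ until it finds the first failed test $i$, and returns $1$ if $m\in U^q_i$ and $0$ otherwise. By induction on the computation, it returns the true value of every configuration reachable from $e$. Hence $f\in I$.
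\end{proof}

\section{Ideals closed under the hyperjump}\label{sec:hj}

This section contains the main construction.

\begin{proposition}\label{prop:hj}
Every countable Turing ideal $I$ that is closed under the hyperjump is the 1-section of a functional of type 3 that computes $E$.
\end{proposition}

We will build a cofinal sequence $X_0\leq_T X_1\leq_T\cdots$ in $I$. Level $k$ of the functional will have two gates, each of which leads from $X_k$ to $X_{k+1}$. To open a gate, one must collect tokens from the well-founded parts of a family of trees. The recursion that collects them cannot tell which nodes are well-founded, so it also visits those ill-founded nodes that we choose to make recognizable. Calls at such nodes always return $0$, so nothing found below them is reported back. This lets us trap the $k$-th program while keeping one gate usable. The use of ill-founded nodes that resemble well-founded ones is in the spirit of Harrison \cite{Hn} and Steel \cite{St}.

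Fix an enumeration $Y_0,Y_1,\ldots$ of $I$. By (H1) and (H2), if $Z\in I$, then $\hyp(Z)\subseteq I$, and every non-empty set of reals that is $\Sigma^1_1$ in $Z$ meets $I$.

A query $0\cat\alpha$ will get the answer $E(\alpha)$. A query has \emph{level $k$} if it is of the form $(k+1)\cat(X_k\oplus\delta)$, and then $\delta$ is its \emph{request}. All other queries get the answer $0$. Let $\Psi_{<k}$ be the functional that agrees with $\Psi$ except that it answers all queries of level at least $k$ by $0$. We start with $X_0=0$, and maintain the following condition.
\begin{itemize}
\item[$(*)$] There is an $X_k$-recursive sequence of reals, the \emph{old points}, such that $\Psi_{<k}(\gamma,F)$ is computable from $E$, $X_k$, $\gamma$ and the values of $F$ on the old points.
\end{itemize}
Until the final proof of this section, we fix $k$ and write $X$ for $X_k$.

Let $(T_n)_n$ be a uniformly $X$-recursive sequence of non-empty trees on $\N$ such that
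\[
W=\{n\mid T_n\mbox{ is well-founded}\}
\]
is a complete $\Pi^1_1$ set relative to $X$. In particular, $W\notin\hyp(X)$.

\begin{definition}
A \emph{node} is a tuple $t=(p,i,n,\sigma)$ with $p\in\{0,1\}$, $i,n\in\N$ and $\sigma\in T_n$. We call $p$ its \emph{gate}. The nodes with given $p$ and $i$ form a \emph{bundle}. The \emph{children} of $t$ are the nodes $(p,i,n,\sigma\cat m)$, and $t$ is a \emph{top node} if $\sigma$ is empty. A node is \emph{sound} if no infinite branch of $T_n$ extends $\sigma$, and \emph{unsound} otherwise.
\end{definition}

All children of a sound node are sound, and every unsound node has an unsound child. Soundness is recursive in $\hj X$.

To each node $t$ we attach two binary sequences, its \emph{key} $\kappa_t$ and its \emph{token} $\tau_t$. Writing $g$ for the join of this family, we require:
\begin{itemize}
\item[(G1)] $W\notin\hyp(X\oplus g)$;
\item[(G2)] no member of the family is hyperarithmetical in $\hj X$ together with the join of all the other members.
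\end{itemize}
Almost every family satisfies (G1), by (H4), and (G2), by Fubini's theorem. Both conditions are $\Sigma^1_1$ in $\hj X$, so we may choose $g\in I$. The \emph{points of $t$} are the reals $m\cat\kappa_t$ with $m\in\N$. An argument $F$ is \emph{right at $t$} if $F(m\cat\kappa_t)=\tau_t(m)$ for all $m$.

Level $k$ depends on a set $J$ of unsound nodes and on the real $X_{k+1}$, both to be chosen later. It accepts three kinds of requests, suitably coded as reals.
\begin{itemize}
\item $\req{name}(\kappa)$ is answered by a positive code for $t$ if $\kappa=\kappa_t$ and $t$ is sound or in $J$.
\item $\req{token}(\kappa,m)$ is answered by $\tau_t(m)$ if $\kappa=\kappa_t$, the node $t$ is sound, and $F$ is right at all children of $t$.
\item $\req{gate}(p,m)$ is answered by $X_{k+1}(m)$ if $F$ is right at all sound top nodes of gate $p$.
\end{itemize}
In all other cases the answer is $0$. We call $J$ \emph{thin} if, for at least one gate $p$, it has finite intersection with every bundle of gate $p$.

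\begin{lemma}\label{lem:open}
If $J$ is thin, then $X_{k+1}$ is computable in $\Psi$ and $X_k$.
\end{lemma}
\begin{proof}
Let $p$ witness thinness, and call a node \emph{named} if it is sound or in $J$. An infinite branch of nodes consists of unsound nodes from a single bundle. So the child relation is well-founded on the named nodes of gate $p$.

Using the recursion theorem, define $F_t(m\cat\kappa)$ as follows. If $\req{name}(\kappa)$ returns a child $u$ of $t$, return the answer to $\req{token}(\kappa,m)$ with argument $F_u$. Otherwise return $0$. Define $F_*$ in the same way, with the top nodes of gate $p$ in place of the children of $t$.

By well-founded induction, $F_t$ is total for every named $t$ in gate $p$, so $F_*$ is total. A second induction shows that, for sound $t$ in gate $p$, the argument $F_t$ is right at all children of $t$. Hence $F_*$ is right at all sound top nodes of gate $p$, and $\req{gate}(p,m)$ with argument $F_*$ returns $X_{k+1}(m)$.
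\end{proof}

In order to choose $J$, we need a description of computations that does not depend on $J$, on $X_{k+1}$, or on the higher levels. We restrict attention to configurations whose parameters have the form $(0,n,0,0,\ldots)$ or $1\cat\beta$, where $\beta$ is an old point or a point of a node. Such configurations can be coded by numbers. The \emph{support} of a configuration is the finite set of unsound nodes whose points occur in its parameters.

The \emph{test points} of a query are defined as follows. For a query that is not of level $k$, they are the old points. For $\req{token}(\kappa_t,m)$, they are the points of the children of $t$. For $\req{gate}(p,m)$, they are the points of the top nodes of gate $p$. Other queries of level $k$ have no test points. A test point is \emph{sound} unless it is a point of an unsound node.

\begin{definition}\label{def:cv}
The \emph{cautious value} $\cv(c)$ is the least partial function that obeys the usual clauses for (R), (Q) and (S), and the following clause for a call $c$. We require that $\gamma(n)=\cv(c[n])$ is defined for all $n$, and that $F(\beta)=\cv(c[\beta])$ is defined for all sound test points $\beta$ of $\gamma$. Then:
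\begin{itemize}
\item if $\gamma$ is not of level $k$, then $\cv(c)=\Psi_{<k}(\gamma,F)$;
\item if the request is $\req{gate}(p,m)$ and $F$ is right at all sound top nodes of gate $p$, then $\cv(c)$ is undefined, and $c$ is called \emph{critical} for gate $p$;
\item otherwise, $\cv(c)$ is the answer that level $k$ would give if $J$ contained all unsound nodes.
\end{itemize}
\end{definition}

These answers depend only on the values of $F$ at sound test points, so the definition makes sense. Our first lemma about it says that cautious computations learn nothing about unsound nodes beyond the keys they are given.

\begin{lemma}\label{lem:secret}
For a finite set $Q$ of unsound nodes, let $Z_Q$ be the join of $\hj X$, the keys and tokens of all sound nodes, and the keys of the nodes in $Q$.
\begin{itemize}
\item[\textup{(i)}] On configurations with support contained in $Q$, the function $\cv$ has an extension that is computable in $E$ and $Z_Q$.
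\item[\textup{(ii)}] If a call has the cautious query $\req{name}(\kappa_t)$ or $\req{token}(\kappa_t,m)$ with $t$ unsound, then $t$ is in its support.
\item[\textup{(iii)}] If $c$ is a call and $t$ is unsound, then $\lambda m.\cv(c[m\cat\kappa_t])$ is not $\tau_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Follow the clauses of \cref{def:cv}, but recognize as keys only those of sound nodes and of nodes in $Q$. This is an algorithm relative to $E$ and $Z_Q$. Indeed, $(*)$ handles the queries that are not of level $k$, passing to a sound test point does not enlarge the support, and only tokens of sound nodes are consulted.

We show by induction on the definition of $\cv$ that this algorithm returns the cautious values. At a call, the induction hypothesis and (H1) show that the query lies in $\hyp(Z_Q)$. By (G2), the key of an unsound node outside $Q$ does not lie in $\hyp(Z_Q)$. So the restriction on keys makes no difference. This proves (i), and the same observation gives (ii).

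For (iii), let $Q$ be the support of $c$ together with $t$. If the function in question is total, then it lies in $\hyp(Z_Q)$ by (i). By (G2), the token $\tau_t$ does not.
\end{proof}

Next we define the \emph{successors} of a configuration $c$. For an instruction (S), they are $c'$ and, if $\cv(c')=n$, also $c_n$. For a call, all $c[n]$ are successors. If these all have cautious values, forming a query $\gamma$, then $c[\beta]$ is also a successor for every test point $\beta$ of $\gamma$, \emph{sound or not}. A \emph{path} is a finite or infinite sequence in which each configuration is a successor of the preceding one. For a set $P$ of nodes, a \emph{$P$-path} is a path all of whose supports are contained in $P$.

\begin{lemma}\label{lem:agree}
Suppose that the construction of $\Psi$ is completed with the set $J$ at level $k$ and with $X_{k+1}\notin\hyp(\hj X\oplus g)$. Let $c$ be a convergent configuration with support contained in $J$. If $\cv(c)$ is defined, then it equals $\val(c)$. Moreover, no infinite $J$-path starts at $c$.
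\end{lemma}
\begin{proof}
We prove the first claim by induction on the computation. Only calls need attention. By the induction hypothesis, the true and cautious evaluations have the same query $\gamma$, and their arguments agree at its sound test points. By \cref{lem:secret}(i), we have $\gamma\in\hyp(\hj X\oplus g)$. So $\gamma$ is not of a level above $k$, since every such query computes $X_{k+1}$. If the request is $\req{name}(\kappa_t)$, then $t$ is sound or in $J$ by \cref{lem:secret}(ii). In every case, the two answers agree.

It follows that every successor of $c$ is an immediate subcomputation of $c$. So an infinite $J$-path from $c$ would be an infinite descending sequence of convergent computations.
\end{proof}

\begin{lemma}\label{lem:descend}
If $\cv(c)$ is undefined, then there is a path from $c$, with constant support, that is infinite or ends in a critical call.
\end{lemma}
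\begin{proof}
By \cref{def:cv}, a configuration without a cautious value is either critical or has a successor with the same support and without a cautious value.
\end{proof}

The following lemma is the heart of the matter. It says that an attempt to open a gate can always be lured into any bundle of that gate.

\begin{lemma}\label{lem:lure}
Let $c$ be critical for gate $p$, with support $Q$, and let $B$ be a bundle of gate $p$. Then there is a $(Q\cup B)$-path from $c$ that is either infinite, or has positive length and ends in a critical call.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal S$ be the set of configurations that can be reached from $c$ by a $(Q\cup B)$-path of positive length. Then the successor relation is well-founded on $\mathcal S$, and $\mathcal S$ contains no critical call. By \cref{lem:descend}, every member of $\mathcal S$ has a cautious value.

We will compute these values without knowing which nodes are sound. The \emph{blind} evaluation follows \cref{def:cv}, except on the following requests of level $k$.
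\begin{itemize}
\item For $\req{gate}(p',m)$, and for $\req{token}(\kappa_t,m)$ with $t\in Q$, it returns $0$ without evaluating the argument.
\item For $\req{token}(\kappa_t,m)$ with $t\notin Q$, it evaluates the argument at the points of \emph{all} children of $t$. It returns $\tau_t(m)$ if the argument is right at all of them, and $0$ otherwise.
\end{itemize}
Since $Q$ is finite, and $\req{name}$ is answered for all keys alike, this is an algorithm relative to $E$ and $X\oplus g$.

We claim that the blind value of every $d\in\mathcal S$ is $\cv(d)$. We use induction on the successor relation, and only the two modified cases need to be checked. A $\req{gate}$ call in $\mathcal S$ has a cautious value, which must be $0$. For a $\req{token}$ call at a sound node, all children are sound, so the two evaluations do the same thing. A $\req{token}$ call at an unsound node $t$ has cautious value $0$, and by \cref{lem:secret}(ii) we have $t\in Q\cup B$. If $t\in Q$, the blind value is $0$ as well. Otherwise, all children of $t$ lie in $B$, so the configurations $d[\beta]$ at their points lie in $\mathcal S$. By the induction hypothesis, the blind evaluation obtains their cautious values. Now $t$ has an unsound child, and by \cref{lem:secret}(iii) the argument is not right at that child. So the blind value is $0$, which proves the claim.

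Let $t_n$ be the top node of $B$ that belongs to the tree $T_n$. All configurations $c[m\cat\kappa_{t_n}]$ lie in $\mathcal S$. By the claim and (H1), the set
\[
A=\{n\mid\cv(c[m\cat\kappa_{t_n}])=\tau_{t_n}(m)\mbox{ for all }m\}
\]
lies in $\hyp(X\oplus g)$. Since $c$ is critical, $W\subseteq A$. By \cref{lem:secret}(iii), $A\subseteq W$. This contradicts (G1).
\end{proof}

\begin{lemma}\label{lem:trap}
If $[k,n]$ has no cautious value, then there is a thin set $J\in I$ such that an infinite $J$-path starts at $[k,n]$.
\end{lemma}
\begin{proof}
The configuration $[k,n]$ has empty support. By \cref{lem:descend}, a path with empty support leads from it either to infinity or to a critical call. In the second case, apply \cref{lem:lure} repeatedly, each time with a bundle of the relevant gate that has not been used before. Either some application yields an infinite path, and we stop, or we obtain infinitely many finite paths of positive length. In both cases, concatenation gives an infinite path from $[k,n]$.

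Let $J$ be the union of its supports. Each finite piece adds finitely many nodes to $J$, all from the bundle used for that piece. So at most one bundle has infinite intersection with $J$, and $J$ is thin.

It remains to find such a path in $I$. The clauses for cautious values and successors are algorithms relative to $E$ and $\hj X\oplus g$. By (H1), the successor relation is therefore recursive in a member of $I$. Being an infinite path from $[k,n]$ whose supports have a thin union is arithmetical in that relation and $\hj X$. So $I$ contains such a path, and hence also the union of its supports.
\end{proof}

\begin{proof}[Proof of \cref{prop:hj}]
We complete level $k$ as follows. If every $[k,n]$ has a cautious value, put $J=\emptyset$. Otherwise take $J$ from \cref{lem:trap}. Let $X_{k+1}\in I$ be the hyperjump of $\hj X\oplus g\oplus J\oplus Y_k$. Then $X_{k+1}\notin\hyp(\hj X\oplus g)$. Moreover, $X_{k+1}$ computes $X_k$, $g$, $J$ and the set of sound nodes. So $(*)$ holds for $k+1$, once the points of all nodes of level $k$ are added to the old points. This finishes the definition of $\Psi$.

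By \cref{lem:open} and induction, $\Psi$ computes every $X_k$, and hence every $Y_k$. So $I\subseteq\sect(\Psi)$.

Conversely, suppose that the program $k$ computes a real $f$ from $\Psi$. By \cref{lem:agree}, no infinite $J$-path of level $k$ starts at any $[k,n]$. By the choice of $J$, every $[k,n]$ therefore has a cautious value, and by \cref{lem:agree} this value is $f(n)$. Now \cref{lem:secret}(i) gives $f\in\hyp(\hj{X_k}\oplus g)\subseteq I$, where $g$ is the family chosen at level $k$.
\end{proof}

\section{The classification}\label{sec:main}

We can now state the main result. By \cref{prop:foe}, it also describes the sets of total functions that occur as first-order effects of total functionals on $\mathcal K_1$.

\begin{theorem}\label{thm:main}
For a set $I$ of reals, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $I$ is the 1-section of a total functional of some finite type.
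\item[\textup{(ii)}] $I$ is the 1-section of a total functional of type 3.
\item[\textup{(iii)}] $I$ is a countable Turing ideal that satisfies at least one of the following:
\begin{itemize}
\item[\textup{(a)}] $I$ is r.e.-generated over one of its members;
\item[\textup{(b)}] $I$ is the set of reals of an abstract 1-section;
\item[\textup{(c)}] $I$ is closed under the hyperjump.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Suppose that $I=\sect(\Phi)$. If $\Phi$ does not compute $E$, then (a) holds by \cref{prop:cont}. If $\Phi$ computes $E$ and (c) fails, then (b) holds by \cref{prop:disc} and \cref{thm:sacks}. So (i) implies (iii).

Finally, assume (iii). In case (a) we apply \cref{prop:re}, and in case (c) we apply \cref{prop:hj}. In case (b), \cref{thm:sacks} gives a functional $V$ of type 2 with $\sect(V)=I$, and we put $\Psi(\gamma,F)=V(\gamma)$.
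\end{proof}

\begin{example}\label{ex:kinds}
An ideal that satisfies (a) is not closed under the Turing jump, since all its members are recursive in $h'$. So the recursive reals satisfy only (a), and the hyperarithmetical reals satisfy only (b). The arithmetical reals satisfy none of the three conditions.

Let $I_0$ be the ideal generated by the finite iterates of the hyperjump of $\emptyset$. It satisfies (c) and not (a). Suppose that it is the set of reals of an admissible set $M$. Every well-founded tree on $\N$ in $M$ has a rank function in $M$. By (H2), every ill-founded one has a branch in $M$. So the hyperjump is $\Sigma_1$-definable over $M$. By $\Sigma_1$ recursion, the whole sequence of its finite iterates lies in $M$, and hence in $I_0$, which is absurd. So $I_0$ satisfies only (c).
\end{example}

\begin{remark}
\cref{thm:main} concerns the total functions in a first-order effect. It does not classify the partial ones, so it does not subsume Harrington's theorem on semicomputable sets. We also leave open the corresponding question for $k$-sections with $k>1$.
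\end{remark}

We end by recording what becomes of the plus-one and plus-two theorems for 1-sections when normality is dropped.

\begin{corollary}
\begin{itemize}
\item[\textup{(i)}] Every total functional of finite type has the same 1-section as a total functional of type 3.
\item[\textup{(ii)}] If the functional computes $E$ and its 1-section is not closed under the hyperjump, then type 2 suffices.
\item[\textup{(iii)}] There is a total functional of type 3 that computes $E$ and whose 1-section is not that of any total functional of type 2.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is contained in \cref{thm:main}, and part (ii) is \cref{prop:disc}. For (iii), apply \cref{prop:hj} to the ideal $I_0$ from \cref{ex:kinds}. Suppose that $I_0=\sect(V)$ with $V$ of type 2. Since $I_0$ does not satisfy (a), \cref{prop:cont} shows that $V$ is normal. Then $I_0$ satisfies (b) by \cref{thm:sacks}, contrary to \cref{ex:kinds}.
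\end{proof}

\end{document}
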